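\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\DHm}{\mathrm{DH}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Sharp bounds for optimal degenerations]{Sharp two-sided bounds for Donaldson-Futaki invariants of optimal degenerations}
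\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 14J45, 52A40}
\keywords{K\"ahler-Ricci flow, optimal degeneration, greatest Ricci lower bound, convex body}

\begin{document}
\maketitle
\begin{abstract}
We find the best possible upper and lower bounds, in terms of the dimension and the greatest Ricci lower bound, for the Donaldson-Futaki invariant and the $H$-invariant of the optimal degeneration of a Fano variety, together with the cases of equality. Weighted projective spaces are dense in the range between the bounds, and the bounds are asymptotically sharp for smooth Fano manifolds. The main new tool is a sharp Hessian estimate for the K\"ahler-Einstein potential of a convex body.
\end{abstract}

%==============Section 1==========================
\section{Introduction}\label{int}
There are two standard ways to measure how far a Fano manifold is from being K\"ahler-Einstein. Let $X$ be a Fano manifold of dimension $n$ and put $V=(-K_X)^n$. The first measure is the greatest Ricci lower bound \cite{Sze11}, the supremum $R(X)$ of all $r\leq 1$ such that $\Ric(\omega)>r\omega$ for some K\"ahler metric $\omega\in c_1(X)$. It equals $\min\{1,\delta(X)\}$, where $\delta(X)$ is the stability threshold \cite{BBJ21,CRZ19}.

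The second measure comes from the K\"ahler-Ricci flow. The flow converges to a singular K\"ahler-Ricci soliton \cite{CW20} and determines an $\R$-degeneration $\cX_a$ of $X$ \cite{CSW18}. If $\rho$ denotes the Ricci potential of $\omega$, normalized by $\int_Xe^\rho\omega^n=V$, and $H(\omega)=\int_X\rho e^\rho\omega^n$, then Dervan-Sz\'ekelyhidi \cite{DS20} proved that $\inf_\omega H(\omega)=-H(\cX_a)$, where $H(\cX_a)$ is the $H$-invariant. We set
\[
f(X):=-\frac{\DF(\cX_a)}{V},\qquad h(X):=-\frac{H(\cX_a)}{V}.
\]
The number $Vf(X)$ is the squared $L^2$-norm of the soliton vector field on the limit space. Takahashi \cite{Tak19} compared the two measures by proving
\begin{equation}\label{tak}
h(X)\leq f(X)\leq n\,\frac{1-R(X)}{R(X)},
\end{equation}
which extends the bound of Guo-Phong-Song-Sturm \cite{GPSS18} for Futaki invariants of solitons. We know of no later improvement of \eqref{tak}. On the other hand, Han-Li \cite{HL24} and Blum-Liu-Xu-Zhuang \cite{BLXZ23} have since constructed $\cX_a$ algebraically, from a canonical valuation $v$. Hence $f$, $h$ and $R=\min\{1,\delta\}$ are now defined for all log Fano pairs. In the K-semistable case $f=h=1-R=0$.

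We determine the optimal form of \eqref{tak}, and also the optimal inequalities in the opposite direction. All of them are expressed by one function. Let $\gamma_n$ be the probability measure on $[-n,1]$ with density proportional to $(x+n)^{n-1}$. Its mean is zero. For $\theta\in\R$ and $-n<x<1$ put
\[
\Lambda_n(\theta):=\log\int e^{\theta t}\,d\gamma_n(t),\qquad
I_n(x):=\sup_{\theta\in\R}\big(\theta x-\Lambda_n(\theta)\big),\qquad
J_n(x):=xI_n'(x).
\]
Our main result is as follows.

\begin{thm}\label{main}
Let $X$ be a K-unstable Fano manifold, or more generally a K-unstable log Fano pair, of dimension $n$. Put $s=1-R(X)$. Then
\[
J_n(s)\leq f(X)\leq J_n(-ns),\qquad I_n(s)\leq h(X)\leq I_n(-ns).
\]
Equality holds in either upper bound if and only if $v$ computes $\delta(X)$ and the Duistermaat-Heckman measure of $v$ has density proportional to $\lambda^{n-1}$ on its support $[0,T]$. The same statement holds for the lower bounds, with $(T-\lambda)^{n-1}$ in place of $\lambda^{n-1}$.
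\end{thm}

We will see that $J_n(-ns)<ns/(1-s)$, so that Theorem \ref{main} is strictly stronger than \eqref{tak} for every $n$ and every $R(X)<1$. It also changes the order of the estimate near the semistable case. Indeed, $\gamma_n$ has variance $n/(n+2)$, so as $s\to0$ the two bounds for $f$ are asymptotic to $\frac{n+2}{n}s^2$ and $n(n+2)s^2$, whereas \eqref{tak} is linear in $s$. In elementary terms we obtain:

\begin{cor}\label{elem}
For every $n$-dimensional log Fano pair $X$, with $R=R(X)$,
\begin{gather*}
\frac{(1-R)^2}{R}\leq f(X)\leq n\,\frac{1-R}{R}\,\min\{1,(n+2)(1-R)\},\\
R-1-\log R\leq h(X)\leq \min\Big\{n\log\frac1R,\ n(n+2)(R-1-\log R)\Big\}.
\end{gather*}
\end{cor}

In particular, on a set of log Fano pairs of fixed dimension, the Futaki invariant per unit volume $f$ is bounded if and only if $R$ is bounded away from zero. The next theorem shows that Theorem \ref{main} cannot be improved for any value of $R$.

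\begin{thm}\label{sharp}
Let $0<r<1$ and $s=1-r$.
\begin{enumerate}
\item Fix $n\geq2$. For every $t\in[J_n(s),J_n(-ns)]$ there are $n$-dimensional weighted projective spaces $X_i$, without boundary, such that $R(X_i)\to r$ and $f(X_i)\to t$. The same holds for $h$ and $[I_n(s),I_n(-ns)]$. If $r$ is rational, each of the four bounds is attained by a toric pair $(\P^n,\Delta)$ with $R=r$.
\item There are smooth toric Fano manifolds $X_i$ with $R(X_i)\to r$ and
\[
\frac{f(X_i)}{\dim X_i}\to\frac{1-r}{r},\qquad \frac{h(X_i)}{\dim X_i}\to\log\frac1r .
\]
\item There are smooth Fano manifolds $X_i$ with $R(X_i)\to r$ and
\[
f(X_i)\to\frac{(1-r)^2}{r},\qquad h(X_i)\to r-1-\log r .
\]
\end{enumerate}
\end{thm}

Thus the closure of the set of values of $(R,f)$, or of $(R,h)$, on $\Q$-Fano varieties of a given dimension $n\geq2$ is completely known. For smooth manifolds, sharpness is proved only as the dimension tends to infinity. In a fixed dimension they form finitely many families, and we do not determine the values that they take.

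Part (2) also bears on an inequality which is quoted in \cite[(1.4)]{Tak19} from Hisamoto \cite[Proposition 5.4]{His19}, namely $h(X)\leq n(1-R(X))$ for $R(X)>1/4\pi$. Since $\log(1/r)>1-r$, this inequality, in the form quoted, fails in large dimensions. For example, on $\P(\cO(n-1)\oplus\cO)\to\P^{n-1}$ we have $R\to1/2$ and $h/n\to\log2$. Corollary \ref{elem} gives the valid replacement $h(X)\leq n\log(1/R(X))$.

The upper bounds start, as does \cite{Tak19}, from testing $R(X)$ on $\cX_a$ itself. We then compare the Duistermaat-Heckman measure with that of a cone, an idea which we take from \cite{Fuj18,BJ20}. The lower bound for $f$ is harder, since it involves two unrelated valuations: $v$, and one that computes $\delta$. We realize both as affine functions on one Okounkov body, and use the K\"ahler-Einstein potential of that body \cite{BB13}. Its Hessian is bounded by a theorem of Klartag \cite{Kla14}, and is a Stein kernel by an observation of Fathi \cite{Fat19}. Proposition \ref{hess} gives a sharp pointwise bound for this Hessian, in the spirit of Kr\"oger's gradient comparison \cite{Kro92}. The weaker dimension-free bound $f\geq(1-R)^2/R$ could also be obtained from the self-concordance theorem of Bubeck-Eldan \cite{BE15}.

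%==============Section 2==========================
\section{Preliminaries}\label{pre}
\subsection{Valuations and the optimal degeneration}
We denote a complex log Fano pair $(X,\Delta)$ simply by $X$, and put $L=-(K_X+\Delta)$ and $V=L^n$. The integer $j$ is always sufficiently divisible. Let $w$ be a non-trivial valuation with finite log discrepancy $A(w)$. The jumping numbers of $w$ on $H^0(X,jL)$, divided by $j$, equidistribute to a probability measure $\DHm_w$. Its support is an interval $[0,T(w)]$ with $T(w)>0$, and its mean is denoted by $S(w)$ (see \cite[Section 2]{BLXZ23}). By definition
\[
\delta(X)=\inf_w\frac{A(w)}{S(w)},\qquad
\tb(w)=A(w)+\log\int e^{-\lambda}\,\DHm_w(d\lambda).
\]
For a prime divisor $E$ over $X$ we write $A(E)$, $S(E)$, $\DHm_E$ for the invariants of $\ord_E$.

Suppose that a torus $\T$ acts on $X$, that $\xi$ is a real cocharacter, and that $E$ is $\T$-invariant. Take a basis $(s_i)$ of $H^0(X,jL)$ which is compatible with $\ord_E$ and consists of eigensections, with $\xi$-weights $\lambda_i$. The weighted version of $S(E)$ is
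\[
S_\xi(E)=\lim_{j\to\infty}\frac{\sum_ie^{-\lambda_i/j}\ord_E(s_i)}{j\sum_ie^{-\lambda_i/j}}.
\]

\begin{thm}[{\cite{HL24}, \cite[Theorem 1.2]{BLXZ23}}]\label{deg}
Assume $\delta(X)<1$.
\begin{enumerate}
\item The functional $\tb$ has a unique minimizer $v$. It is non-trivial, and it induces a special $\R$-degeneration $\cX_a$ of $X$ to a log Fano pair $X_0$ with an action of a torus $\T$ and a real cocharacter $\xi$. Up to a shift, the $\xi$-weights are the jumping numbers of $v$. The pair $X_0$ is also the central fiber of a special test configuration of $X$.
\item $(X_0,\xi)$ is K-semistable. In particular $A(E)\geq S_\xi(E)$ for every $\T$-invariant prime divisor $E$ over $X_0$ (see \cite{HL23} and \cite[Section 4]{BLXZ23}).
\item If $X$ is smooth, $\cX_a$ is the degeneration produced by the K\"ahler-Ricci flow. If $X$ admits a K\"ahler-Ricci soliton, $v$ is the valuation defined by the soliton vector field.
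\end{enumerate}
\end{thm}

In the normalization of \cite{DS20,Tak19} we have $\DF(\cX_a)=V(A(v)-S(v))$ and $H(\cX_a)=V\tb(v)$, and we use these formulas for all pairs. Since $t\mapsto\tb(tv)$ is critical at $t=1$, we get
\begin{equation}\label{crit}
f(X)=S(v)-A(v),\qquad h(X)=-\tb(v),\qquad
A(v)=\frac{\int\lambda e^{-\lambda}\,\DHm_v(d\lambda)}{\int e^{-\lambda}\,\DHm_v(d\lambda)}.
\end{equation}
We need two more facts on the stability threshold.

\begin{thm}\label{delta}
\begin{enumerate}
\item {\rm(\cite{BL22})} $\delta$ is lower semicontinuous in $\Q$-Gorenstein families of log Fano pairs. In particular $\delta(X_0)\leq\delta(X)$ in Theorem \ref{deg}.
\item {\rm(\cite{LXZ22}, \cite[Theorem 1.2 and Postscript note]{Zhu21})} If $\delta(X)<1$, then $\delta(X)=A(E)/S(E)$ for some $\mathrm{Aut}(X)$-invariant prime divisor $E$ over $X$.
\end{enumerate}
\end{thm}

\subsection{Convex bodies}
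Let $P\subset\R^n$ be a convex body with barycenter $0$. For $\eta\in\R^n$, let $\E_\eta$ be the expectation with respect to the probability measure on $P$ proportional to $e^{\la\eta,p\ra}dp$. The \emph{law} of a function on $P$ always refers to the uniform measure. The function $\Lambda(\eta)=\log\E_0e^{\la\eta,p\ra}$ is smooth, its gradient is $\E_\eta p$, and its Hessian is the covariance matrix of $p$ under $\E_\eta$. The map $\nabla\Lambda$ is a diffeomorphism onto the interior of $P$. Its inverse is $\nabla\Lambda^*$, where $\Lambda^*$ is the Legendre transform. We put
\[
f_P(\eta)=\la\eta,\nabla\Lambda(\eta)\ra,\qquad
h_P(\eta)=f_P(\eta)-\Lambda(\eta)=\Lambda^*(\nabla\Lambda(\eta)).
\]

\begin{lem}\label{oko}
\begin{enumerate}
\item Let $E$ be a prime divisor over an $n$-dimensional log Fano pair. There are a convex body $P\subset\R^n$ with barycenter $0$ and a vector $u\neq0$, with $\la u,p\ra\leq1$ on $P$, such that $S(E)(1-\la u,p\ra)$ has law $\DHm_E$.
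\item If the pair is $X_0$ and $E$ is $\T$-invariant, we can moreover find $\eta\neq0$ such that $S(v)-\la\eta,p\ra$ has law $\DHm_v$ and
\[
S_\xi(E)=S(E)\big(1-\E_\eta\la u,p\ra\big),\qquad f(X)=f_P(\eta),\qquad h(X)=h_P(\eta).
\]
\end{enumerate}
\end{lem}
\begin{proof}
We prove both parts together, using the trivial torus for (1). Take an equivariant projective resolution on which $E$ is a smooth divisor. By Borel's theorem $E$ contains a fixed point. At this point choose a regular system of parameters $z_1,\dots,z_n$ consisting of eigenfunctions, with $E=\{z_1=0\}$, and trivialize a multiple of $L$ by an eigensection. For a non-zero section $\sigma$ of $jL$, let $\nu(\sigma)$ be the lexicographically least exponent in its Taylor series.

The first coordinate of $\nu(\sigma)$ is $\ord_E\sigma$. If $\sigma$ is an eigensection, its weight is a fixed linear function of $(j,\nu(\sigma))$. So, by choosing bases in each weight space, we get a basis of eigensections with distinct values of $\nu$. Such a basis is compatible with $\ord_E$. The points $\nu(\sigma)/j$ equidistribute in the Okounkov body \cite{LM09}, and we let $P$ be its translate with barycenter $0$. Then $\ord_E/j$ and the $\xi$-weight divided by $j$ become affine functions on $P$. Their linear parts define $-S(E)u$ and $-\eta$. This gives the two laws and the formula for $S_\xi(E)$. Finally \eqref{crit} reads $A(v)=S(v)-f_P(\eta)$, which gives the last two formulas.
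\end{proof}

\subsection{The model measure}
Put $m=\Lambda_n'$. This is an increasing diffeomorphism $\R\to(-n,1)$ with $m(0)=0$ and inverse $I_n'$. Hence $I_n$ and $J_n$ are strictly decreasing on $(-n,0]$ and strictly increasing on $[0,1)$. Let
\[
q(x)=\frac{(1-x)(x+n)}{n+1}.
\]
We have
\begin{equation}\label{stein1}
\frac{d}{dx}\big(q(x)(x+n)^{n-1}\big)=-x(x+n)^{n-1}.
\end{equation}
Also, for a random variable $y$ with mean $x$ and variance $\sigma^2$,
\begin{equation}\label{var}
(n+1)\,\E\, q(y)=(1-x)(x+n)-\sigma^2 .
\end{equation}
The normalization of $e^{\theta x}\gamma_n$ has mean $m(\theta)$ and variance $m'(\theta)$. Integrating by parts with \eqref{stein1}, we see that $m(\theta)$ is $\theta$ times the mean of $q$ under this measure. That is,
\begin{equation}\label{ric}
(n+1)m=\theta\big((1-m)(m+n)-m'\big).
\end{equation}

\begin{lem}\label{comp}
Let $K$ be a compact interval with endpoints $0$ and $\theta_1\neq0$, where $\theta_1$ may have either sign. Suppose that $k\in C^1(K)$ satisfies
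\begin{equation}\label{sub}
(n+1)k\leq\theta\big((1-k)(k+n)-k'\big).
\end{equation}
Then $k\leq m$ on $K$, and $k(\theta_1)=m(\theta_1)$ only if $k=m$ on $K$. If the reverse of \eqref{sub} holds, then $k\geq m$.
\end{lem}
\begin{proof}
Put $D=k-m$ and $c=1-n-k-m$. By \eqref{ric} and \eqref{sub}, $\theta D'-\theta cD+(n+1)D\leq0$. So the function $W=|\theta|^{n+1}\exp(-\int_0^\theta c)\,D$ satisfies $\theta W'\leq0$. It is therefore non-increasing in $|\theta|$, and it vanishes at $0$. This proves the first two claims, and the last is proved in the same way.
\end{proof}

\begin{lem}\label{expl}
For $0<s<1$ we have
\[
I_n'(s)>\frac{s}{1-s},\qquad -I_n'(-ns)<\frac1{1-s},\qquad -I_n'(-ns)\leq\frac{(n+2)s}{1-s}.
\]
\end{lem}
\begin{proof}
Since $q(x)<1-x$ on $(-n,1)$, we have $m<\theta(1-m)$ for $\theta>0$. This is the first inequality. The derivative of $(x+n)^ne^{\theta x}$ has positive integral over $[-n,1]$, so $n+\theta(m+n)>0$. This gives the second.

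For the third, let $\theta<0$ and $k=-nt$, where $t=-\theta/(n+2-\theta)\in(0,1)$. Then
\[
k'=\frac{n(1-t)^2}{n+2}\leq n(1-t)\Big(nt+\frac1{n+2}\Big)=(1-k)(k+n)-\frac{(n+1)k}{\theta}.
\]
As $\theta<0$, this is the reverse of \eqref{sub}, so $k\geq m$. It remains to evaluate at $\theta=-(n+2)s/(1-s)$, where $k=-ns$.
\end{proof}

%==============Section 3==========================
\section{Proof of Theorem \ref{main}}\label{pf}
Until the end of Proposition \ref{upper}, $P\subset\R^n$ is an arbitrary convex body with barycenter $0$. By Berman-Berndtsson \cite{BB13}, there is a smooth convex function $\psi$ on $\R^n$ such that
\[
\det D^2\psi=e^{-\psi}
\]
and $\nabla\psi$ is a diffeomorphism onto the interior of $P$. It grows at least linearly at infinity. By Klartag \cite[Theorem 1.1]{Kla14}, $D^2\psi$ is bounded on $\R^n$. We need the following sharp form of this bound.

\begin{prop}\label{hess}
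If $\la u,p\ra\leq1$ on $P$, then $\la D^2\psi\,u,u\ra\leq q(\la u,\nabla\psi\ra)$ on $\R^n$.
\end{prop}
\begin{proof}
We may assume $u\neq 0$. After a linear change of coordinates, which changes the equation only by an additive constant in $\psi$, we may assume $u=e_1$. Subscripts denote partial derivatives. Put $x=\psi_1$ and $Q=\psi_{11}$. Minkowski's inclusion $-P\subset nP$ gives $-n\leq x\leq1$, so $q(x)\geq0$. Let
\[
\Psi=D^2\psi,\quad \cL=\psi^{ij}\partial_i\partial_j,\quad
B=\Psi^{-1/2}(\partial_1\Psi)\Psi^{-1/2},\quad e=Q^{-1/2}\Psi^{1/2}e_1,
\]
where $(\psi^{ij})=\Psi^{-1}$. Then $|e|=1$, $\la Be,e\ra=Q_1/Q$ and $\psi^{ij}x_ix_j=x_1=Q$. Differentiating $\log\det\Psi=-\psi$ once and twice in the direction $e_1$ gives
\[
\cL x=\tr B=-x,\qquad \cL Q=|B|^2-Q,
\]
where $|B|$ is the Hilbert-Schmidt norm. We compare $B$ with
\[
B_0=\alpha\,\mathrm{Id}-\beta\,e\otimes e,\qquad \alpha=\frac{1-x}{n+1},\quad \beta=\frac{x+n}{n+1}\in[0,1].
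\]
This matrix satisfies
\[
\tr B_0=-x,\qquad \la B_0e,e\ra=q'(x),\qquad |B_0|^2+xq'(x)=(n-1)\alpha\beta=\frac{n-1}{n+1}q(x).
\]
Put $w=Q-q(x)$. Then $\tr(B-B_0)=0$ and $\la(B-B_0)e,e\ra=w_1/Q$. Therefore
\[
|B|^2\geq|B_0|^2+2\tr\big((B-B_0)B_0\big)=|B_0|^2-2\beta\frac{w_1}{Q}.
\]
Since $q''=-2/(n+1)$, it follows that
\begin{equation}\label{Lw}
\cL w=|B|^2-\frac{n-1}{n+1}Q+xq'(x)\geq-\frac{n-1}{n+1}w-2\beta\frac{w_1}{Q}.
\end{equation}

Suppose that $w>0$ somewhere. Since $w$ is bounded and $1\leq2-x\leq n+2$, the number $\kappa=\sup w/(2-x)$ is finite and positive, and $U=w-\kappa(2-x)$ has supremum $0$. We have $\cL U=\cL w-\kappa x$ and $U_1=w_1+\kappa Q$. So \eqref{Lw} and $U\leq0$ give
\begin{equation}\label{LU}
\cL U\geq\kappa\Big(-\frac{n-1}{n+1}(2-x)+2\beta-x\Big)-2\beta\frac{U_1}{Q}
\geq\frac{2\kappa}{n+1}-\frac{2|U_1|}{Q}.
\end{equation}
For $\e>0$ the function $U-\e\psi$ attains its maximum at some point $z_\e$. As $\psi$ is bounded below, $U(z_\e)\to0$ when $\e\to0$. At $z_\e$, for small $\e$, we have
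\[
Q=U+q(x)+\kappa(2-x)\geq\frac\kappa2,\qquad |U_1|=\e|x|\leq\e n,\qquad \cL U\leq\e\cL\psi=\e n .
\]
This contradicts \eqref{LU} as $\e\to0$.
\end{proof}

The next proposition is the convex form of the lower bounds. In its second part the vectors $\eta$ and $u$ need not be parallel.

\begin{prop}\label{lower}
Let $u\neq0$ satisfy $\la u,p\ra\leq1$ on $P$.
\begin{enumerate}
\item For $\theta>0$ we have $\Lambda(\theta u)\leq\Lambda_n(\theta)$. If equality holds for one $\theta>0$, then $\la u,p\ra$ has law $\gamma_n$.
\item If $x=\E_\eta\la u,p\ra>0$, then $f_P(\eta)\geq J_n(x)$ and $h_P(\eta)\geq I_n(x)$. Equality in the first inequality implies equality in the second.
\end{enumerate}
\end{prop}
\begin{proof}
The map $\nabla\psi$ sends $e^{-\psi}dz$ to the Lebesgue measure on $P$. Put $\tau=D^2\psi\circ(\nabla\psi)^{-1}$. For any $\zeta\in\R^n$, integration by parts on $\R^n$ gives
\[
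\int\nabla\psi\;e^{\la\zeta,\nabla\psi\ra}e^{-\psi}dz=\int(D^2\psi)\zeta\;e^{\la\zeta,\nabla\psi\ra}e^{-\psi}dz .
\]
In other words $\nabla\Lambda(\zeta)=M\zeta$, where $M=\E_\zeta\tau$ is symmetric and positive definite. Let $t$ and $\sigma^2$ be the mean and the variance of $\la u,p\ra$ under $\E_\zeta$. Then $t=\la M\zeta,u\ra$ and $f_P(\zeta)=\la M\zeta,\zeta\ra$. Proposition \ref{hess} gives $\la Mu,u\ra\leq\E_\zeta\, q(\la u,p\ra)$. By the Cauchy-Schwarz inequality and \eqref{var},
\begin{equation}\label{key}
(n+1)t^2\leq f_P(\zeta)\big((1-t)(t+n)-\sigma^2\big).
\end{equation}

(1) Put $k(\theta)=\frac{d}{d\theta}\Lambda(\theta u)$, which is positive for $\theta>0$. For $\zeta=\theta u$ we have $t=k$, $\sigma^2=k'$ and $f_P(\zeta)=\theta k$, so \eqref{key} gives \eqref{sub}. Hence $k\leq m$, and we integrate. In case of equality the two Laplace transforms agree on an interval, so the two measures agree.

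(2) We move the barycenter along a straight line. Put $b=\nabla\Lambda(\eta)/x$, so that $\la u,b\ra=1$. For $0\leq t\leq x$ the point $tb$ is interior to $P$, and we define
\[
\zeta_t=\nabla\Lambda^*(tb),\qquad \theta(t)=\la\zeta_t,b\ra=\frac{d}{dt}\Lambda^*(tb).
\]
Then $\zeta_x=\eta$, $\theta(0)=0$, $\E_{\zeta_t}\la u,p\ra=t$ and $f_P(\zeta_t)=t\theta(t)$. Let $C_t=D^2\Lambda(\zeta_t)$ and $\sigma_t^2=\la C_tu,u\ra$. Then
\[
\theta'(t)=\la C_t^{-1}b,b\ra\geq\frac{\la u,b\ra^2}{\la C_tu,u\ra}=\frac1{\sigma_t^2}.
\]
So $t\mapsto\theta(t)$ has a smooth inverse $k$ on $[0,\theta(x)]$, and $k'(\theta(t))\leq\sigma_t^2$. Now \eqref{key} with $\zeta=\zeta_t$ shows that $k$ satisfies \eqref{sub}. By Lemma \ref{comp} we have $k\leq m$, that is, $\theta(t)\geq I_n'(t)$. Consequently
\[
f_P(\eta)=x\theta(x)\geq J_n(x),\qquad h_P(\eta)=\int_0^x\theta(t)\,dt\geq I_n(x).
\]
If the first inequality is an equality, then $k=m$ by Lemma \ref{comp}, and so is the second.
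\end{proof}

For the upper bounds a one-dimensional argument suffices.

\begin{prop}\label{upper}
Let $u$ satisfy $\min_P\la u,p\ra=-n$. Let $\eta=\theta_1u$ with $\theta_1<0$, and put $x=\E_\eta\la u,p\ra<0$. Then $f_P(\eta)\leq J_n(x)$ and $h_P(\eta)\leq I_n(x)$. In each case equality holds if and only if $\la u,p\ra$ has law $\gamma_n$.
\end{prop}
\begin{proof}
Let $g$ be the density of the law of $\la u,p\ra$. For $n\geq2$, the function $g^{1/(n-1)}$ is concave on its support by the Brunn-Minkowski inequality. For $n=1$, $g$ is constant there. In both cases $\chi(t)=g(t)/(t+n)^{n-1}$ is non-increasing on $(-n,\infty)$. Put
\[
G(t)=-\int_{-n}^t y\,g(y)\,dy .
\]
Since $g$ has mean zero, $G$ is non-negative and vanishes off the support of $g$.

We claim that $G\geq qg$ on $(-n,\infty)$. This is clear for $t>1$, where $q<0$. Let $t\leq1$ and $t_0=\min\{t,0\}$. For $-n<y\leq t$ we have $-y\chi(y)\geq-y\chi(t_0)$. By \eqref{stein1},
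\[
G(t)\geq\chi(t_0)\,q(t)(t+n)^{n-1}\geq q(t)g(t),
\]
which proves the claim.

Put $k(\theta)=\frac{d}{d\theta}\Lambda(\theta u)$. For $\theta\leq0$, integration by parts gives
\[
k(\theta)=\theta\,\frac{\int G(t)e^{\theta t}dt}{\int g(t)e^{\theta t}dt}\leq\theta\,\E_{\theta u}\,q(\la u,p\ra).
\]
By \eqref{var} this is \eqref{sub}, so $k\leq m$ on $[\theta_1,0]$. It follows that $I_n'(x)\leq\theta_1$ and that $\Lambda(\eta)=-\int_{\theta_1}^0k\geq\Lambda_n(\theta_1)$. Since $x<0$,
\[
f_P(\eta)=\theta_1x\leq J_n(x),\qquad h_P(\eta)\leq\theta_1x-\Lambda_n(\theta_1)\leq I_n(x).
\]
Equality in either case forces $k=m$ on $[\theta_1,0]$, and then the law is $\gamma_n$. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{delta} we have $\delta(X_0)\leq\delta(X)=1-s<1$, and some $\T$-invariant divisor $E$ over $X_0$ computes $\delta(X_0)$. Let $P$, $u$, $\eta$ be given by Lemma \ref{oko}.

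\emph{Upper bounds.} Put $u'=-n\eta/S(v)$. The function $S(v)(1+\la u',p\ra/n)$ has law $\DHm_v$, whose support starts at $0$. So $\min_P\la u',p\ra=-n$. By \eqref{crit},
\[
x':=\E_\eta\la u',p\ra=n\Big(\frac{A(v)}{S(v)}-1\Big)\geq-ns .
\]
Proposition \ref{upper} gives $f(X)\leq J_n(x')\leq J_n(-ns)$ and $h(X)\leq I_n(x')\leq I_n(-ns)$. In each case equality holds exactly when $x'=-ns$ and $\la u',p\ra$ has law $\gamma_n$. This is the condition in the statement.

\emph{Lower bounds.} By Lemma \ref{oko} and Theorem \ref{deg}(2),
\[
x:=\E_\eta\la u,p\ra=1-\frac{S_\xi(E)}{S(E)}\geq1-\frac{A(E)}{S(E)}=1-\delta(X_0)\geq s .
\]
Proposition \ref{lower}(2) gives $f(X)\geq J_n(x)\geq J_n(s)$ and $h(X)\geq I_n(x)\geq I_n(s)$. It also shows that $f(X)=J_n(s)$ implies $h(X)=I_n(s)$.

Suppose that $h(X)=I_n(s)$. Let $F$ be a divisor over $X$ computing $\delta(X)$, and let $(\widetilde P,\widetilde u)$ be attached to $F$ by Lemma \ref{oko}(1). Put $\theta=I_n'(s)$ and $w=(\theta/S(F))\ord_F$. By Proposition \ref{lower}(1),
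\[
-\tb(w)=\theta s-\Lambda_{\widetilde P}(\theta\widetilde u)\geq\theta s-\Lambda_n(\theta)=I_n(s)=-\tb(v).
\]
Since $v$ is the unique minimizer, $w=v$ and equality holds. So $v$ computes $\delta(X)$, and $1-\lambda/S(v)$ has law $\gamma_n$ under $\DHm_v$. The latter means that the density of $\DHm_v$ is proportional to $(T-\lambda)^{n-1}$.

Conversely, under these two conditions \eqref{crit} gives $m(S(v))=s$. Hence $f(X)=sS(v)=J_n(s)$ and $h(X)=sS(v)-\Lambda_n(S(v))=I_n(s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{elem}]
We may assume $R<1$. The bounds for $f$ follow from Theorem \ref{main} on multiplying the inequalities of Lemma \ref{expl} by $s$ or $ns$. This also gives $J_n(-ns)<ns/(1-s)$. The bounds for $h$ follow on integrating the same inequalities in $s$.
\end{proof}

%==============Section 4==========================
\section{Proof of Theorem \ref{sharp}}\label{ex}
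We first describe the invariants of a toric log Fano pair. Translate the polytope of $L$ to a polytope $P$ with barycenter $0$, and let $o\in P$ be the image of the origin. Let $\ell_i\geq0$ be affine functions defining the facets of $P$. The valuation $v$ is toric, because it is unique. The values of $\tb$ on toric valuations are the numbers $\Lambda(\eta)-\la\eta,o\ra$ for $\eta\in\R^n$. Hence
\begin{equation}\label{toric}
h=\Lambda^*(o),\qquad f=\la\nabla\Lambda^*(o),o\ra,\qquad R=\min_i\frac{\ell_i(o)}{\ell_i(0)}.
\end{equation}
The last formula is that of \cite{Li11,BJ20}, and says that $R$ is the minimum of $A/S$ over the toric boundary divisors. It holds for pairs by Theorem \ref{delta}(2), since $A$ and $S$ are linear on the cones of the fan. The three quantities in \eqref{toric} are affine invariants of $(P,o)$ and are continuous in $o$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
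Let $P$ be the simplex $\{y\in\R_{\geq0}^{n+1}\mid\sum y_i=n+1\}$, with its barycenter $(1,\dots,1)$ regarded as the origin. Then $R=\min_io_i$. If $H_0,\dots,H_n$ are the coordinate hyperplanes and $\beta_i\in(0,1]\cap\Q$, the pair $(\P^n,\sum(1-\beta_i)H_i)$ corresponds to the point $o$ proportional to $(\beta_i)$. So every rational interior point comes from a pair. A well-formed weighted projective space $\P(a_0,\dots,a_n)$ corresponds to the point $o$ proportional to $(a_i)$. These points are dense in $P$, since we may take the $a_i$ to be distinct primes with any prescribed approximate ratios.

Consider the two points
\[
o^-=\Big(r,\,1+\frac sn,\dots,1+\frac sn\Big),\qquad o^+=(1+ns,\,r,\dots,r).
\]
Both have $R=r$. By symmetry, the linear form $\nabla\Lambda^*(o^\pm)$ is a multiple of $1-y_0$, and this function has law $\gamma_n$. Its values at $o^-$ and $o^+$ are $s$ and $-ns$. Hence $(f,h)=(J_n(s),I_n(s))$ at $o^-$ and $(f,h)=(J_n(-ns),I_n(-ns))$ at $o^+$. For $n\geq2$ the set $\{\min_io_i=r\}$ is connected, so $f$ and $h$ take all intermediate values on it. The statement follows by continuity.
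\end{proof}

In particular $\P(l,1,\dots,1)$, which has $R=(n+1)/(n+l)$, attains both upper bounds for every $l\geq2$.

The smooth examples are projective bundles. Let $B$ be a product of K\"ahler-Einstein Fano manifolds. Let $M$ be a line bundle which is a tensor product of non-zero rational powers of the canonical bundles of the factors. For $a,b\geq1$ put
\[
X=\mathrm{Proj}_B\,\mathrm{Sym}(M^{\oplus a}\oplus\cO^{\oplus b}),\qquad Z=\mathrm{Proj}_B\,\mathrm{Sym}(\cO^{\oplus b})\subset X .
\]
Then $X$ is Fano if $-K_B-aM$ and $-K_B+bM$ are ample, and we assume this. We have
\[
H^0(X,-jK_X)=\bigoplus_{i=0}^{j(a+b)}H^0\big(B,-jK_B+(i-ja)M\big)\otimes\mathrm{Sym}^i\C^a\otimes\mathrm{Sym}^{j(a+b)-i}\C^b,
\]
and the $i$-th summand vanishes to order $i$ along $Z$. So $\ord_Z$ has log discrepancy $a$, and its Duistermaat-Heckman measure $\mu$ has density proportional to
\begin{equation}\label{dens}
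\lambda^{a-1}(a+b-\lambda)^{b-1}\big(-K_B+(\lambda-a)M\big)^{\dim B},\qquad 0\leq\lambda\leq a+b .
\end{equation}
By \cite[Theorem 1]{ACGT08} (see also \cite{DW11}), $X$ admits a K\"ahler-Ricci soliton whose vector field is a multiple of the generator of the $\C^*$-action scaling $M^{\oplus a}$. Let $S$ be the mean of $\mu$, and suppose that $S>a$. By Theorem \ref{deg}(3) and \eqref{crit}, $v=c\ord_Z$, where $c>0$ is the number for which the normalization of $e^{-c\lambda}\mu$ has mean $a$. Thus
\begin{equation}\label{bundle}
f(X)=c(S-a),\qquad h(X)=-ca-\log\int e^{-c\lambda}d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
By a diagonal argument we may assume $r=a/(a+b)$. Take $B=\P^{ad}$ and $M=\cO(d)$, and let $d\to\infty$. Then $X$ is a toric Fano manifold with $\dim X\sim ad$. The last factor in \eqref{dens} is $(1+d\lambda)^{ad}$.

By Laplace's method, for fixed $t\geq0$ the normalization of $e^{-td\lambda}\mu$ concentrates at the maximum point of $a\log\lambda-t\lambda$ on $(0,a+b]$. This point is $a+b$ for $t=0$, and $a/t$ for $t$ near $1$. Hence
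\[
S\to a+b,\qquad \frac cd\to1,\qquad \frac1d\log\int e^{-c\lambda}d\mu\to a\log r-a .
\]
By \eqref{bundle}, $f(X)/\dim X\to b/a=(1-r)/r$ and $h(X)/\dim X\to\log(1/r)$.

It remains to compute $R(X)$. The toric boundary divisors have log discrepancy $1$. They fall into three symmetric groups, whose $S$-invariants are
\[
\frac Sa,\qquad \frac{a+b-S}{b},\qquad \frac{1+dS}{1+da}.
\]
For $S>a$ the first is the largest, so $R(X)=a/S\to r$ by \eqref{toric}.
\end{proof}

The example in the introduction is the case $a=b=1$.

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Take $a=1$ and let $b\to\infty$. Let $W$ be the Fermat hypersurface of dimension $b$ and Fano index $\iota=\lfloor b/(2-r)\rfloor$. It is K-stable \cite[Corollary 1.4]{Zhu21}, hence K\"ahler-Einstein. Put $B=\P^b\times W$ and $M=\cO(-1,1)$. For large $b$ the ampleness conditions hold, and \eqref{dens} is proportional to
\[
\Big(1-\frac{\lambda}{b+1}\Big)^{b-1}\Big(1-\frac{\lambda}{b+2}\Big)^{b}\Big(1+\frac{\lambda}{\iota-1}\Big)^{b},\qquad 0\leq\lambda\leq b+1 .
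\]
This function converges pointwise to $e^{-r\lambda}$, and is at most $e^{-r\lambda/2}$ for large $b$. By dominated convergence, $S\to1/r$, $c\to1-r$ and $\int e^{-c\lambda}d\mu\to r$. So \eqref{bundle} gives
\[
f(X)\to\frac{(1-r)^2}{r},\qquad h(X)\to r-1-\log r .
\]
Finally, $R(X)\leq1/S$ gives $\limsup R(X)\leq r$, and the lower bound for $f$ in Corollary \ref{elem} gives $\liminf R(X)\geq r$.
\end{proof}

%==============References==========================
\end{document}
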